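\documentclass[final,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\df}{\operatorname{def}}

\begin{document}
\begin{frontmatter}

\title{Coordination defects and rigidity of liquid AsSe$_4$ and As-Se glasses: bounds for arbitrary network topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of liquid AsSe$_4$ have revealed As-As bonds and Se$^{\rm I}$ and As$^{\rm IV}$ atoms, tentatively related to the Se=As(Se$_{1/2}$)$_3$ units invoked to explain an early onset of rigidity in the glasses. We study analytically what such defects can do to a bond-bending network. In a chemically ordered network, with any amount of these units, a rigid cluster contains at most six Se-Se bonds. When As-As bonds are present, we prove that large rigid clusters are exponentially rare if a link between As atoms is at least five times more likely to contain a Se-Se bond than to be an As-As bond. The bound holds for every topology, extends to As$^{\rm IV}$ cross-links, and is optimal up to the factor five. The populations reported for the liquid at 800~K imply that at most 16\% of Se$^{\rm I}$ atoms belong to Se=As(Se$_{1/2}$)$_3$ units, and that there are at least 0.86 floppy modes per atom.
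\end{abstract}

\end{frontmatter}

\section{Introduction}

Selenium-rich As$_x$Se$_{1-x}$ melts and glasses are standard examples of covalent networks. If As atoms form As(Se$_{1/2}$)$_3$ pyramids joined by Se chains, constraint counting places the onset of rigidity at $x=2/5$ \cite{phillips,thorpe}. Georgiev et al.\ \cite{georgiev} inferred from calorimetry an earlier onset, at $x=0.29$, followed by an intermediate phase up to $x=0.37$. They attributed the shift to quasi-tetrahedral (QT) Se=As(Se$_{1/2}$)$_3$ units.

Defects have since been sought directly. In \textit{ab initio} simulations of liquid AsSe$_4$, Bauchy \cite{bauchy} found As-As bonds and many Se$^{\rm I}$ and As$^{\rm IV}$ atoms, and suggested that the last two might signal QT units. Hosokawa et al.\ \cite{hosokawa} associated As$^{\rm IV}$ atoms in As$_2$Se$_3$ glass with As-As bonds instead. Neutron diffraction with isotope substitution shows a chemically ordered glass at $x=0.30$ and As-As bonds at $x\geq0.35$ \cite{polidori}. NMR gives Se chain lengths that follow a Flory distribution \cite{deschamps}.

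A global constraint count cannot tell whether such defects produce a rigid backbone, since part of a network can be rigid while the whole is underconstrained. Treatments that go beyond this count use a chosen lattice or random graph \cite{tjcr,ct,sartbaeva,chubynsky}. The ring structure of the real material is poorly known, and it has recently been argued, using a local criterion of rigidity, that ring closure lowers the threshold \cite{liu}. To our knowledge, no bound excludes rigidity close to $x=2/5$ for all topologies once As-As bonds are allowed.

Here we prove such a bound and make the defect picture of Ref.~\cite{bauchy} quantitative. No new simulation is reported. The model is defined in Sec.~\ref{sec:m}. The bounds are derived in Sec.~\ref{sec:r}, the main one being Theorem~\ref{th:main}. They are compared with experiment in Sec.~\ref{sec:d} and summarized in Sec.~\ref{sec:c}.

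\section{Methodology}
\label{sec:m}

A network is a finite simple graph $G$ with $N$ atoms at generic positions in space, in which all bond lengths and bond angles are constrained. A motion is an infinitesimal displacement that respects these constraints. In a motion, an atom with at least two neighbors moves together with them as a rigid body. A \emph{rigid cluster} is a maximal set of such atoms whose bodies have the same linear and angular velocity field in every motion. One-fold atoms are called terminal.

Let $e(X)$ be the number of bonds inside a set $X$ of atoms. For a partition $\mathcal P$ of the atoms, let $e(\mathcal P)$ be the number of bonds between different parts, and define
\begin{equation}
\df(G)=\max_{\mathcal P}\,\bigl[\,6(|\mathcal P|-1)-5e(\mathcal P)\,\bigr].
\label{eq:def}
\end{equation}
We use the molecular theorem of Katoh and Tanigawa \cite{kt}: \emph{if every atom has at least two neighbors, the space of motions has dimension $6+\df(G)$.}

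Call $X$ \emph{tight} if the network induced on it has $\df=0$. A tight set with $|X|>1$ is connected, each of its atoms has at least two neighbors in it, and $5e(X)\geq6(|X|-1)$. By the molecular theorem it lies within a rigid cluster. The parts of an optimal partition in Eq.~(\ref{eq:def}) are tight, since otherwise a refinement would do better. The following converse goes back to Jackson and Jord\'an \cite{jj}. We include a proof for completeness.

\begin{lemma}\label{lem:tight}
Every rigid cluster is tight.
\end{lemma}

\begin{proof}
Dangling trees follow any motion of the rest of the network and rotate freely about their own bonds. We may therefore delete them and assume that every atom has at least two neighbors.

Let $u\neq v$ lie in a rigid cluster $X$, and suppose that every optimal partition separates them. Join $u$ to $v$ by a chain of four new atoms. A partition that cuts $j\geq1$ of the five new bonds has at most $j-1$ parts made only of new atoms. Its value thus exceeds that of its restriction to $G$ by at most $6(j-1)-5j\leq-1$. A partition that cuts none keeps $u$ and $v$ together, so its restriction is not optimal. Hence the chain lowers $\df$, and with it the dimension of the space of motions. But every motion of $G$ extends to the chain, which can follow the common motion of $u$ and $v$. This is a contradiction.

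So $u$ and $v$ lie in a common tight subset of $X$, and $X$ is a union of tight sets containing $u$. Finally, the union of two intersecting tight sets $Y$ and $Z$ is tight. Indeed, if $j$ parts of a partition $\mathcal P$ of $Y\cup Z$ meet $Y$, at least $6(j-1)/5$ bonds of $Y$ are cut. Merging these parts and restricting to $Z$ gives at least $6(|\mathcal P|-j)/5$ further cut bonds.
\end{proof}

We also allow a set $B$ of $s$ atoms, such as the surface of a sample, to be clamped. To do so, add two auxiliary atoms bonded to each other and to all of $B$. Let $X(B)$ be their rigid cluster, with the auxiliary atoms left out. It consists of the atoms immobilized by the clamp. If $B$ is one atom with at least two neighbors, $X(B)$ is its rigid cluster.

Apply Lemma~\ref{lem:tight} to the partition in which $B$ and the auxiliary atoms form one part and all other parts are single atoms. For $X=X(B)$ this gives
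\begin{equation}
5e(X)-6|X|\geq-6s .
\label{eq:count}
\end{equation}
Moreover, every atom of $X\setminus B$ is connected to $B$ within $X$ and has at least two neighbors in $X$.

\section{Results}
\label{sec:r}

\subsection{Coordination numbers}
\label{sec:cn}

At 800~K, Ref.~\cite{bauchy} gives the partial coordination numbers $N_{\rm AsAs}=0.075$, $N_{\rm AsSe}=2.95$, $N_{\rm SeAs}=0.74$ and $N_{\rm SeSe}=0.94$, with totals $N_{\rm As}=3.03$ and $N_{\rm Se}=1.68$. The defect populations are 20.5\% As$^{\rm IV}$, 1.6\% As$^{\rm V}$, 32.7\% Se$^{\rm I}$ and 0.9\% Se$^{\rm III}$. We take these values as given and neglect the species described there as insignificant. Three consequences follow by counting.

First, the As$^{\rm II}$ fraction must be $0.205+2(0.016)-0.03\simeq0.21$. The closeness of $N_{\rm As}$ to 3 is thus a cancellation between over- and under-coordinated atoms.

Second, a QT unit contains one As$^{\rm IV}$ and one Se$^{\rm I}$ atom. The share of Se$^{\rm I}$ atoms in such units is therefore at most
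\begin{equation}
\frac{0.2\times0.205}{0.8\times0.327}<0.16 .
\end{equation}

Third, an atom of coordination $k\geq2$ carries at most $2k-3$ independent angular constraints, and a terminal atom carries none. With mean coordination $r$ and a fraction $x_1$ of terminal atoms, the number of floppy modes per atom obeys \cite{bt}
\begin{equation}
f\geq6-\tfrac52r-x_1 .
\label{eq:f}
\end{equation}
Here $r=1.95$ and $x_1=0.262$, so $f\geq0.86$. The same count gives $0.5$ for the pyramid model, and $0.5-0.2t$ if a fraction $t$ of its As atoms is converted to QT units. The simulated defects therefore shift the count in the direction opposite to QT units.

\subsection{Chemically ordered networks}

Equation~(\ref{eq:f}) does not exclude a rigid backbone. To address this, let $n_{\rm AsAs}(X)$ and $n_{\rm SeSe}(X)$ count the homopolar bonds inside $X$. Let $n_2(X)$ count the As atoms of $X$ with at most two neighbors in $X$. Denote by $k'_v$ the number of non-terminal neighbors of atom $v$, write $y_+=\max(y,0)$, and set
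\begin{equation}
Q(X)=n_{\rm AsAs}(X)+2\sum_{{\rm As}\in X}(k'_v-3)_++3\sum_{{\rm Se}\in X}(k'_v-2)_+ .
\end{equation}
QT units and chain ends contribute nothing to $Q$.

\begin{theorem}\label{th:order}
In any As-Se network, let $B$ consist of $s$ atoms, each with at least two neighbors. Then $X=X(B)$ satisfies
\begin{equation}
n_{\rm SeSe}(X)+2n_2(X)\leq6s+Q(X).
\label{eq:order}
\end{equation}
\end{theorem}

\begin{proof}
Give weight 2 to each As end of a bond and weight 3 to each Se end. As-As, As-Se and Se-Se bonds then weigh 4, 5 and 6. If $d_v$ is the number of neighbors of $v$ in $X$, it follows that
\[
5e(X)-6|X|=n_{\rm AsAs}-n_{\rm SeSe}+2\sum_{{\rm As}\in X}(d_v-3)+3\sum_{{\rm Se}\in X}(d_v-2).
\]
Since $X$ contains no terminal atom, $d_v\leq k'_v$. The right-hand side is thus at most $Q-n_{\rm SeSe}-2n_2$, and Eq.~(\ref{eq:count}) gives the result.
\end{proof}

A chemically ordered network of pyramids, QT units and Se chains has $Q=0$. Taking $s=1$, any rigid cluster then contains at most six Se-Se bonds, however large it is. It also has at most three bonds to non-terminal atoms outside it, since each such bond starts from a different atom counted by $n_2$. Isolated Se$_6$ rings and alternating As$_3$Se$_3$ rings show that both numbers are attained.

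Clamping changes this only by a surface term. For $Q=0$, the set $X(B)$ contains at most $6s$ Se-Se bonds. It has at most $6s$ bonds to non-terminal atoms outside it, at most $3s$ of them from $B$ and at most $3s$ from $X\setminus B$. Suppose that the coordination is bounded and that every atom is within $R$ bonds of a Se-Se bond between non-terminal atoms. Every atom of $X(B)$ is then within $R$ bonds of one of these $12s$ bonds, so $|X(B)|=O(s)$. No randomness was assumed, so this also applies to self-organized networks.

\subsection{Networks with As-As bonds and As$^{\rm IV}$ cross-links}

With a finite density of As-As bonds, $Q$ can grow in proportion to $|X|$. A cluster might then become large by seeking out these bonds and avoiding Se-Se bonds. We now show that a fixed excess of the latter prevents this.

We describe the network by a \emph{skeleton} $H$, an arbitrary finite multigraph with at most three link ends at each vertex. Each link has a length $\ell\in\{-1,0,1,\dots,\infty\}$, with the following meaning:
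\begin{itemize}
\item For finite $\ell\geq0$ the link is a chain of $\ell$ atoms between its end atoms. Thus $\ell=0$ is an As-As bond, $\ell=1$ is an As-Se-As bridge, and $\ell\geq2$ contains a Se-Se bond.
\item For $\ell=\infty$ the link is broken, leaving chain ends.
\item For $\ell=-1$ its two vertices merge into one atom. This makes a cross-linking As$^{\rm IV}$ atom, and two adjacent links of this kind make As$^{\rm V}$.
\end{itemize}
Terminal atoms and dangling trees may be attached anywhere, which includes QT units. Loops and repeated bonds, if any arise, are discarded. Chemical species play no role below, so As$^{\rm II}$ atoms may sit in chains and Se$^{\rm III}$ atoms at vertices. Every connected network has such a description.

The lengths are random and may be correlated. Given the lengths of all the other links, let $c$, $a$ and $b$ be the conditional probabilities that a link has $\ell=-1$, $\ell=0$ and $\ell\geq2$, respectively.

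\begin{theorem}\label{th:main}
Suppose that, for every link and all values of the other lengths,
\begin{equation}
b\geq5a+21c\qquad\text{and}\qquad b\geq\delta>0 .
\label{eq:hyp}
\end{equation}
There are constants $C,\gamma>0$, depending only on $\delta$, such that for every skeleton and every set $B$ of $s\geq1$ clamped skeleton vertices,
\begin{equation}
\Pr\bigl(|X(B)|\geq n\bigr)\leq C^{s}e^{-\gamma n}.
\label{eq:main}
\end{equation}
\end{theorem}

In particular, the largest rigid cluster has $O(\log N)$ atoms with probability tending to one. Clamping the whole surface of a sample immobilizes only a number of atoms proportional to that surface.

The proof has three steps. We translate rigidity into an inequality on the skeleton, count the candidate clusters, and estimate their probability.

\medskip\noindent\textit{Reduction to the skeleton.}
Give each link the charge $q=(5-\ell)_+-4$. This equals $2$, $1$ and $0$ for $\ell=-1$, $0$ and $1$, and lies between $-4$ and $-1$ for $\ell\geq2$. Links with $q\neq0$ are called defects. For a set $U$ of vertices, let $E(U)$ be the set of links inside it and $\partial U$ the number of links leaving it, and put
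\begin{equation}
\sigma(U)=\sum_{E(U)}q-2\,\partial U .
\end{equation}
Call $U$ \emph{rooted} if it contains $B$ and each of its vertices is connected to $B$ within $U$.

Now let $U$ be the set of vertices whose atoms lie in $X=X(B)$. By the remarks after Eq.~(\ref{eq:count}), $U$ is rooted and $X$ consists of skeleton atoms and complete chains between them. A chain of $\ell$ atoms contributes $5(\ell+1)-6\ell=5-\ell$ to $5e(X)-6|X|$. A link with $\ell=-1$ lowers the number of atoms by at most one, and so contributes at most $6=5-\ell$. Using $3|U|\geq2|E(U)|+\partial U$, we get
\begin{equation}
-6s\leq5e(X)-6|X|\leq\sum_{E(U)}(5-\ell)_+-6|U|\leq\sigma(U).
\label{eq:sigma}
\end{equation}
Also $e(X)-|X|\leq|E(U)|$, so Eq.~(\ref{eq:count}) gives
\begin{equation}
|X|\leq6s+5|E(U)| .
\label{eq:size}
\end{equation}

\medskip\noindent\textit{Counting the candidates.}
A direct sum over all rooted sets carries an entropy for every link, whereas only defects carry charge. It is therefore ineffective near $x=2/5$, where defects are rare. The next lemma needs entropy only for defects and boundary links. Its proof adapts the branching method for important separators \cite{marx}. Diskin et al.\ \cite{diskin} recently used such separators in percolation theory, to count the traces of connected sets on marked vertices. We need a weighted version, with explicit constants, that keeps track of the charges.

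\begin{lemma}\label{lem:runs}
Fix $H$, $B$ and the set of defects. There is a finite list of pairs $(S,m)$, where $S$ is a set of defects and $m\geq0$ is an integer, with the following properties.
\begin{enumerate}
\item[(i)] For every $0<p<1$, $\ \sum_{(S,m)}p^{2|S|}\,[p(1-p)]^{m}\leq1$.
\item[(ii)] For every rooted $U$, some pair has $S$ containing all defects inside $U$ and satisfies $\sum_Sq-2m\geq\sigma(U)$, whatever the charges $q\geq-4$ of the defects.
\end{enumerate}
\end{lemma}

\begin{proof}
We explore $H$, keeping a vertex set $A$, a set $\Gamma$ of remaining links, a set $S$ and a counter $m$. Initially $A=B$, $\Gamma$ contains all links, $S$ is empty and $m=0$.

For a vertex set $Y$, let $\varphi(Y)$ be the number of non-defect links of $\Gamma$ leaving $Y$, plus the number of ends in $Y$ of defects of $\Gamma$. This is a cut function plus an additive one, so
\begin{equation}
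\varphi(Y\cup Z)+\varphi(Y\cap Z)\leq\varphi(Y)+\varphi(Z).
\label{eq:sub}
\end{equation}
At the start and after every move, we enlarge $A$ to the largest set that minimizes $\varphi$ among the sets containing $A$. This set is unique by Eq.~(\ref{eq:sub}). Writing $\mu=\varphi(A)$, we then have
\begin{equation}
\varphi(Y)\geq\mu+1\quad\text{for all }Y\supsetneq A.
\label{eq:closed}
\end{equation}

While $\mu>0$, make one of the following moves, breaking ties by a fixed order of the links.
\begin{itemize}
\item If a defect of $\Gamma$ has both ends in $A$, transfer it from $\Gamma$ to $S$.
\item Otherwise some link of $\Gamma$ leaves $A$. With probability $p$, add its outer end to $A$. With probability $1-p$, cut it: delete it from $\Gamma$ and increase $m$ by one.
\end{itemize}
Each move removes a link or adds a vertex, so the process stops. The list consists of the final pairs $(S,m)$, one for each possible run.

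A transfer lowers $\mu$ by 2. An addition raises $\mu$ by at least 1, by Eq.~(\ref{eq:closed}). A cut lowers $\varphi(A)$ by 1 and any other $\varphi(Y)$ by at most 2, so by Eq.~(\ref{eq:closed}) it lowers $\mu$ by at most 1. Since $\mu$ starts nonnegative and ends at zero, the number $i$ of additions satisfies $i\leq m+2|S|$. The run therefore has probability
\[
p^i(1-p)^m\geq p^{2|S|}[p(1-p)]^m .
\]
The probabilities of all runs add up to one, which proves (i).

For (ii), follow the run in which an outer end is added exactly when it belongs to $U$. Put $W=U\cup A$ and
\[
\psi=\sum_Sq-2m+\sum_{\text{defects of $\Gamma$ inside }W}(q+4)-2\varphi(W).
\]
Initially $\psi=\sigma(U)$. A transfer leaves $\psi$ unchanged, because it lowers $\varphi(W)$ by 2. An addition does not alter $W$. A cut link has exactly one end in $W$, so a cut lowers $\varphi(W)$ by one while raising $m$ by one, and $\psi$ is again unchanged.

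When $A$ is enlarged to a minimizer $A'$, we have $\varphi(W\cap A')\geq\varphi(A')$, since $W\cap A'$ contains $A$. Equation~(\ref{eq:sub}) then gives $\varphi(W\cup A')\leq\varphi(W)$. As $q+4\geq0$, $\psi$ does not decrease.

At the end, no link of $\Gamma$ leaves $A$ and no defect of $\Gamma$ touches $A$. No link inside $U$ has been cut, and the links of $S$ lie inside $A$. Since $U$ is rooted, it follows that $U\subseteq A$ and that all defects inside $U$ are in $S$. Hence $W=A$ and $\psi=\sum_Sq-2m$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $p=9/10$ and $\lambda=10/3$, so that $p(1-p)=\lambda^{-2}$. Given the other lengths and given that a link is a defect, the mean of $\lambda^q$ is at most
\[
\frac{\frac{100}{9}c+\frac{10}{3}a+\frac{3}{10}b}{c+a+b}\leq\frac{29}{36}=\rho\,p^2,\qquad\rho=\frac{725}{729}<1 .
\]
The inequality is equivalent to $371c+91a\leq18.2\,b$, which follows from Eq.~(\ref{eq:hyp}).

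Condition on the set of defects, which fixes the list of Lemma~\ref{lem:runs}. Averaging over one link at a time, the mean of $\lambda^{\sum_Sq}$ is at most $(\rho p^2)^{|S|}$. By Markov's inequality,
\[
\Pr\Bigl(\sum_Sq-2m\geq-6s\Bigr)\leq\lambda^{6s}\rho^{|S|}\,p^{2|S|}[p(1-p)]^m .
\]
Sum over the pairs with $|S|\geq D$ and use both parts of the lemma. The probability that some rooted $U$ has $\sigma(U)\geq-6s$ and contains at least $D$ defects is then at most
\begin{equation}
\lambda^{6s}\rho^{D}.
\label{eq:many}
\end{equation}

It remains to treat large sets with few defects, for which we no longer condition. Put $\eta=\delta/4$ and $\varepsilon=\eta/[2\ln(2/\eta)]$. Suppose that $U$ is rooted, that $\sigma(U)\geq-6s$ and $|E(U)|\geq n$, and that $U$ contains at most $\varepsilon n$ defects. Since $q\leq2$, we have $\partial U\leq3s+\varepsilon n$.

Each link is a defect with conditional probability at least $\delta$. Applying Markov's inequality to $2^{-(\text{number of defects})}$, a given $U$ has so few defects with probability at most
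\[
2^{\varepsilon n}(1-\delta/2)^{|E(U)|}\leq2^{\varepsilon n}(1-\eta)^{2|E(U)|}.
\]
On the other hand,
\[
\sum_{U\text{ rooted}}(1-\eta)^{|E(U)|}\eta^{\partial U}\leq1 .
\]
To see this, keep each link independently with probability $1-\eta$. Each term is the probability that all links inside $U$ are kept and all links leaving it are lost. These events are disjoint, because $U$ is then the cluster of $B$. The total probability of the second case is thus at most
\begin{equation}
2^{\varepsilon n}\eta^{-3s-\varepsilon n}(1-\eta)^n\leq\eta^{-3s}e^{-\eta n/2}.
\label{eq:few}
\end{equation}

Equations~(\ref{eq:sigma}), (\ref{eq:size}), (\ref{eq:many}) and (\ref{eq:few}) give
\[
\Pr\bigl(|X(B)|\geq6s+5n\bigr)\leq\lambda^{6s}\rho^{\varepsilon n}+\eta^{-3s}e^{-\eta n/2},
\]
which implies Eq.~(\ref{eq:main}).
\end{proof}

\subsection{Uncorrelated networks}

The As$^{\rm IV}$ population of Sec.~\ref{sec:cn} is too large for Eq.~(\ref{eq:hyp}) if all these atoms are cross-links. That case can be settled for the least biased network compatible with the data.

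Fix the proportions of atoms of each species and coordination, with bounded coordination and no isolated atoms. Fix also positive proportions of the three bond types, and choose uniformly among all such networks. Let $\Lambda$ be the largest eigenvalue of the branching matrix
\begin{equation}
M_{\alpha\beta}=\frac{\langle k(k-1)\rangle_\alpha}{\langle k\rangle_\alpha}\,\frac{N_{\alpha\beta}}{N_\alpha},\qquad\alpha,\beta\in\{{\rm As,Se}\}.
\end{equation}

\begin{theorem}\label{th:unc}
If $\Lambda<7/5$, then with probability tending to one only $o(N)$ atoms belong to rigid clusters of more than one atom, and Eq.~(\ref{eq:f}) is an equality up to $o(1)$.
\end{theorem}

\begin{proof}
We use two standard properties of random pairings \cite{hofstad}. First, they are locally tree-like. Only $o(N)$ atoms lie near rings of bounded size, and for fixed $j$ there are at most $C_0\Lambda^jN$ non-backtracking walks of $j$ bonds, with $C_0$ independent of $j$. Second, for some $\zeta>0$, every set of $v\leq\zeta N$ atoms spans at most $1.1v$ bonds. Indeed, the expected number of exceptions of size $v$ is at most $[C_1(v/N)^{0.1}]^v$.

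A tight set of $2\leq v\leq\zeta N$ atoms thus has $1.2(v-1)\leq1.1v$, so $v\leq12$. It contains a short ring, and such sets cover only $o(N)$ atoms.

A graph with $v$ vertices, minimum degree at least two and mean degree $d$ has at least $vd(d-1)^{j-1}$ non-backtracking walks of $j$ edges \cite{ahl}. A tight set with $v>\zeta N$ has $d\geq12/5-o(1)$. For a large fixed $j$ it would contain more than $C_0\Lambda^jN$ walks, so no such set exists. Lemma~\ref{lem:tight} now gives the first claim.

After dangling trees are deleted, an optimal partition therefore consists of single atoms, apart from $o(N)$ atoms. By the molecular theorem, the constraint count is exact up to $o(N)$. Restoring the trees one atom at a time adds only independent constraints.
\end{proof}

For the liquid, $\langle k(k-1)\rangle/\langle k\rangle$ is 2.18 for As and 0.82 for Se. Hence
\[
M\simeq\begin{pmatrix}0.054&2.13\\0.36&0.46\end{pmatrix},\qquad\Lambda\simeq1.16 .
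\]
The uncorrelated network is above the connectivity threshold $\Lambda=1$, but it has no rigid backbone, and $f\simeq0.86$.

The same reasoning shows that the factor 5 in Eq.~(\ref{eq:hyp}) cannot be replaced by any number below 1. Take a random three-regular skeleton with independent lengths $\ell\in\{0,1,2\}$ and $a>b$. For an optimal partition,
\[
\sum_{X\in\mathcal P}\bigl[5e(X)-6|X|+6\bigr]=\sum_{\rm links}q+6+\df(G),
\]
which is positive and of order $N$ with probability tending to one. Single atoms contribute zero, and parts of at most $\zeta N$ atoms contribute $o(N)$, as above. Some part is therefore larger than $\zeta N$, and it is rigid.

\section{Discussion}
\label{sec:d}

Theorem~\ref{th:main} can be expressed in measurable quantities. Consider pyramids together with a fraction $t$ of QT units, so that $c=0$ and $a=N_{\rm AsAs}/3$. The mean link length is
\[
\bar\ell=\frac23\Bigl(\frac{1-x}{x}-t\Bigr).
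\]
Assume that the links are independent and that the nonzero lengths follow a geometric (Flory) law. Then $b=(1-a)[1-(1-a)/\bar\ell\,]$, and for $\bar\ell>1$ the condition $b\geq5a$ becomes
\begin{equation}
N_{\rm AsAs}\leq3-\frac{15}{3+\sqrt{9-5/\bar\ell}} .
\label{eq:flory}
\end{equation}
Values are listed in Table~\ref{tab}. The bound stays positive up to $x=2/(5+2t)$, where the Se-Se bonds of the ordered network run out.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\hline
$x$ & 0.20 & 0.29 & 0.30 & 0.35 & 0.37\\
\hline
$t=0$ & 0.35 & 0.24 & 0.22 & 0.13 & 0.08\\
$t=0.3$ & 0.34 & 0.19 & 0.17 & 0.02 & --\\
\hline
\end{tabular}
\caption{Values of $N_{\rm AsAs}$ up to which Eq.~(\ref{eq:flory}) excludes a rigid backbone for every skeleton, rounded down.}
\label{tab}
\end{table}

For AsSe$_4$, the value $N_{\rm AsAs}=0.075$ at 800~K is less than a quarter of this limit. Breaking links at random only raises $b$ and lowers $a$. If the As$^{\rm IV}$ atoms are QT units, as suggested in Ref.~\cite{bauchy}, the reported As-As bonds therefore cannot make such a network rigid, whatever its rings. If they are cross-links, Theorem~\ref{th:unc} gives the same conclusion, but only for uncorrelated bonding.

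The glass at $x=0.30$ lies inside the reported intermediate phase. It is chemically ordered within experimental resolution \cite{polidori}, and NMR across the series supports the Flory law \cite{deschamps}. With exact chemical order, Theorem~\ref{th:order} excludes a backbone unless a part almost free of Se-Se bonds has separated from the rest. With independent links, Theorem~\ref{th:main} excludes one even if undetected As-As bonds amount to $N_{\rm AsAs}=0.22$, or 0.17 with 30\% of QT units.

Under either hypothesis, QT units and ring closure cannot bring the onset of bond-bending rigidity down to $x=0.29$, unless nearly all As atoms are QT units ($t\simeq0.95$). This does not question the calorimetric window itself. It restricts its interpretation as a percolating covalent backbone.

These results have limits. Dihedral and van der Waals forces are left out, as is usual in constraint theory, and for a liquid the statements concern the instantaneous bond graph. Our estimate of $\gamma$ is small, so Theorem~\ref{th:main} describes large samples rather than a 200-atom cell. It does not cover correlations that violate Eq.~(\ref{eq:hyp}). It may also fail to apply at $x\geq0.35$, where As-As bonds are detected \cite{polidori}. Finally, the populations of Sec.~\ref{sec:cn} come from one short simulation and depend on its bond cutoffs. The three theorems do not rely on them.

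\section{Conclusions}
\label{sec:c}

The defects found in simulations of liquid AsSe$_4$ are not, for the most part, a signature of QT units. At least 84\% of the Se$^{\rm I}$ atoms lie outside such units, and the floppy-mode count rises from 0.5 to at least 0.86 per atom. More generally, QT units cannot create a backbone in a homogeneous, chemically ordered network that still contains Se-Se bonds. As-As bonds and As$^{\rm IV}$ cross-links cannot create one in any topology as long as $b\geq5a+21c$. For As-As bonds the best possible factor lies between 1 and 5, and its exact value remains open.

\end{document}
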